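\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}

\title[Semi-continuity of partial entropy]{A short proof of the semi-continuity of entropy along expanding foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Yang proved that the entropy along an expanding foliation is upper semi-continuous as a function of the diffeomorphism, the invariant measure and the foliation. We give a short proof, in which no increasing partition is constructed and no boundary estimate is needed. It rests on one identity: for any partition $\alpha$ that cuts each leaf into countably many pieces, $H_\mu(f^{-1}\alpha\mid\alpha)$ exceeds $H_\mu(\alpha\mid f^{-1}\alpha)$ by exactly the entropy along the foliation. The proof uses only $C^0$ convergence of the maps and of the foliation charts.
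\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$. We call a continuous foliation $\cF$ with $C^1$ leaves \emph{expanding for $f$} when $f$ permutes its leaves and there are $C>0$ and $\lambda<1$ such that
\begin{equation}\label{eq.expanding}
\|Df^{-j}|_{T\cF}\|\le C\lambda^j\quad\text{for all } j\ge 0.
\end{equation}
Strong unstable foliations of partially hyperbolic diffeomorphisms are the standard examples, but no dominated splitting is assumed here.

Each invariant probability $\mu$ has a \emph{partial entropy} $h_\mu(f,\cF)=H_\mu(f^{-1}\xi\mid\xi)$, where $\xi$ is an increasing partition subordinate to $\cF$ (see Section~\ref{ss.partial}). Yang \cite[Theorem A]{Y} proved that it is upper semi-continuous, and deduced, among other things, that the set of Gibbs $u$-states is upper semi-continuous in the $C^1$ topology. We give a short proof of his theorem, in the following form.

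\begin{main}\label{main.usc}
Let $f_n$ and $f$ be $C^1$ diffeomorphisms of $M$, with expanding foliations $\cF_n$ and $\cF$ and invariant probabilities $\mu_n$ and $\mu$. Assume that $f_n\to f$ uniformly, that $\mu_n\to\mu$ in the weak* topology, and that $\cF_n\to\cF$ in the sense of Definition~\ref{d.convergence}. Then
$$\limsup_{n\to\infty}h_{\mu_n}(f_n,\cF_n)\le h_\mu(f,\cF).$$
\end{main}

In \cite{Y} the maps and the plaques are also required to converge in the $C^1$ topology, so Theorem~\ref{main.usc} contains the original statement. The measures need not be ergodic, and the constants in \eqref{eq.expanding} may depend on $n$.

Yang's proof builds increasing partitions for all the systems at once. This takes a finite partition whose boundary has exponentially thin neighborhoods for every $\mu_n$, a Borel--Cantelli argument, and the lemma of Ledrappier and Young \cite[Lemma 3.1.2]{LY} that $h_\mu(f,\cF)$ does not depend on $\xi$. The same scheme is followed in the recent paper \cite[Section 8.3]{COSY}. Hu, Hua and Wu \cite{HHW} gave a simpler proof for a fixed partially hyperbolic diffeomorphism. They use another definition of unstable entropy, as a growth rate, and the agreement of the two definitions is a separate theorem \cite[Theorem A]{HHW}, stated for ergodic measures. See \cite{T} for a survey, and \cite{LTTY} for non-uniform versions in class $C^{1+\alpha}$.

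\subsection{Forward and backward entropy}

We replace both the construction in \cite{Y} and the comparison in \cite{HHW} by an identity. Call a measurable partition $\alpha$ \emph{leafwise} if there is a set $X$ of full measure such that, for every leaf $L$, the set $L\cap X$ is a union of at most countably many sets $\alpha(x)\cap X$.

\begin{main}\label{main.identity}
Let $\cF$ be an expanding foliation of $f$ and $\mu$ an invariant probability. Every leafwise partition $\alpha$ satisfies, in $[0,\infty]$,
$$H_\mu(f^{-1}\alpha\mid\alpha)=h_\mu(f,\cF)+H_\mu(\alpha\mid f^{-1}\alpha).$$
\end{main}

The reason is that changing $\alpha$ changes the difference of the two information functions by a coboundary. The comparison is pointwise, so we never need $H_\mu(\xi\mid\alpha)$ to be finite, nor any control of the size of the elements of $\xi$.

Theorem~\ref{main.usc} follows quickly. Let $\alpha$ record the plaques visited by an orbit during $m$ steps. Then the left side of the identity is the conditional entropy of a finite partition, which is upper semi-continuous. The last term is non-negative for $f_n$, and it is small for $f$ when $m$ is large, because the future plaques determine the point.

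\subsection{Sources of the ideas}

The plaque partitions of Section~\ref{s.construction} are those of \cite{Y,HHW}, and Lemma~\ref{l.usc} is an abstract form of the approximation by finite partitions in \cite[Section 4]{Y}. The fact that future plaques determine the point is used in a similar way in \cite{LY,HHW}. Lemma~\ref{l.coboundary} is a variant of a classical fact, see \cite{LS}. It is familiar from homogeneous dynamics \cite{EL} that entropy is the average rate at which leafwise measures are rescaled. Theorem~\ref{main.identity} expresses this idea by partitions alone, much as the modulus of an automorphism of a totally disconnected group is a ratio of two indices \cite{W}. We have not seen the identity stated in this form or used to prove semi-continuity.

\medskip
\noindent{\bf Outline of the work}.
Section~\ref{s.preliminary} fixes the definitions and lists the standard facts we use. Plaque partitions are introduced in Section~\ref{s.construction}, and Theorems~\ref{main.identity} and~\ref{main.usc} are proved in Section~\ref{s.entropy}. The appendix checks an elementary point about converging charts.

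\section{Preliminary}\label{s.preliminary}

In this section $\cF$ is an expanding foliation of $f$, and $\mu$ is an invariant probability.

\subsection{Convergence of foliations}

Let $d=\dim M$, let $l$ be the dimension of the leaves, and let $Q=D^{d-l}\times D^l$ be the product of the closed unit balls. A \emph{foliation box} is the image $B$ of a topological embedding $\Phi\colon Q\to M$ such that each $\Phi(t,\cdot)$ is a $C^1$ embedding into a leaf, depending continuously on $t$ in the $C^1$ topology. The sets $\Phi(\{t\}\times D^l)$ are its \emph{plaques}. We use three immediate consequences.
\begin{itemize}
\item[(F1)] A leaf contains at most countably many plaques of $B$, since they are disjoint and have non-empty interior in the leaf.
\item[(F2)] A path contained in $B$ and in a leaf lies in one plaque, since the coordinate $t$ is continuous along it and takes countably many values.
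\item[(F3)] Any two points of a plaque are joined in it by a curve of length bounded by a constant depending only on $\Phi$, since $Q$ is compact.
\end{itemize}

\begin{definition}\label{d.convergence}
We write $\cF_n\to\cF$ if there are $\cF$-boxes $B_i=\Phi_i(Q)$, $1\le i\le k$, whose interiors cover $M$, and $\cF_n$-boxes $B_i^n=\Phi_i^n(Q)$, such that $\Phi^n_i\to\Phi_i$ uniformly for each $i$.
\end{definition}

Charts defined on open balls give the same notion, after restriction to slightly smaller closed balls.

\subsection{Conditional information and entropy}

For a measurable partition $\beta$, let $\beta(x)$ be the element containing $x$ and $\mu^\beta_x$ the conditional measure on it. We write $\alpha\le\beta$ when $\beta$ refines $\alpha$, and put
$$I(\alpha\mid\beta)(x)=-\log\mu_x^\beta(\alpha(x))\in[0,\infty],\qquad H_\mu(\alpha\mid\beta)=\int I(\alpha\mid\beta)\,d\mu .$$
Identities between functions hold almost everywhere. The following facts are standard \cite[Sections 1 and 5]{R}.
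\begin{itemize}
\item[(H1)] $I(f^{-1}\alpha\mid f^{-1}\beta)=I(\alpha\mid\beta)\circ f$, and $I(\alpha\mid\beta)=0$ if $\alpha\le\beta$.
\item[(H2)] $I(\alpha\vee\beta\mid\gamma)=I(\beta\mid\gamma)+I(\alpha\mid\beta\vee\gamma)$.
\item[(H3)] $H_\mu(\alpha\mid\beta)=H_\mu(\alpha\vee\beta\mid\beta)\le\log\#\alpha$, and refining $\beta$ does not increase $H_\mu(\alpha\mid\beta)$.
\item[(H4)] If $\beta_1\le\beta_2\le\cdots$ and $H_\mu(\alpha\mid\beta_1)<\infty$, then $H_\mu(\alpha\mid\beta_m)$ decreases to $H_\mu(\alpha\mid\bigvee_j\beta_j)$.
\end{itemize}
A Borel map into a compact metric space will also denote the measurable partition into its fibers. Recall that, for any probability on such a space, there are finite Borel partitions of arbitrarily small diameter whose elements have null boundary.

\subsection{Partial entropy}\label{ss.partial}

A measurable partition $\xi$ is \emph{subordinate} to $\cF$ if, for almost every $x$, the element $\xi(x)$ lies in the leaf of $x$ and contains a neighborhood of $x$ in that leaf. It is \emph{increasing} if $\xi\le f^{-1}\xi$.

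\begin{definition}
The \emph{partial entropy} is $h_\mu(f,\cF)=H_\mu(\xi\mid f\xi)=H_\mu(f^{-1}\xi\mid\xi)$, where $\xi$ is an increasing partition subordinate to $\cF$.
\end{definition}

Such partitions go back to \cite{LS}. Their existence serves only to give a meaning to the definition. Our proofs apply to any choice of $\xi$, including the one in \cite{Y}, and we do not assume that the value is independent of this choice.

A subordinate partition is leafwise, because a leaf contains at most countably many disjoint sets with non-empty interior. If $\alpha$ and $\beta$ are leafwise, then clearly so are $\alpha\vee\beta$ and $f^{-1}\alpha$. Moreover,
\begin{equation}\label{eq.finite}
I(\alpha\mid\beta)<\infty\quad\text{almost everywhere.}
\end{equation}
Indeed, almost every $\mu^\beta_x$ is carried by $L\cap X$, where $L$ is a leaf and $X$ is the set of full measure associated with $\alpha$. So it is carried by countably many elements of $\alpha$, and $\mu_x^\beta$-almost every point lies in one of positive $\mu_x^\beta$-measure.

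\section{Construction of plaque partitions}\label{s.construction}

In this section we assume the hypotheses of Theorem~\ref{main.usc}. The index $n=\infty$, or no index, refers to the limit objects $f$, $\mu$, $\cF$, $\Phi_i$. We start from the following fact, proved in Appendix~\ref{a.boxes}.

\begin{proposition}\label{p.boxes}
There are $r>0$ and $n_0$ such that every ball of radius $r$ in $M$ is contained, for some $i$, in all the boxes $B_i^n$ with $n_0\le n\le\infty$.
\end{proposition}

From now on $n$ ranges over the compact set $N=\{n_0,n_0+1,\dots,\infty\}$. The map
\begin{equation}\label{eq.chart}
N\times Q\to N\times M,\qquad (n,z)\mapsto(n,\Phi^n_i(z))
\end{equation}
is continuous and injective, hence a homeomorphism onto its compact image. The map $(n,x)\mapsto f_n(x)$ is continuous too. So all the maps $\Phi_i^n$, $(\Phi^n_i)^{-1}$ and $f_n$ have a common modulus of continuity. Using straight segments in the charts, we get $0<\delta<r/2$ with the following property, for all $i$ and $n$:
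\begin{itemize}
\item[$(*)$] two points of a plaque of $B_i^n$ at distance less than $\delta$ are joined in that plaque by a path $\gamma$ with $\diam f_n(\gamma)<r/2$.
\end{itemize}

Take any finite Borel partition $\cA=\{A_1,\dots,A_p\}$ of $M$ with diameter less than $\delta$ and $\mu(\partial\cA)=0$, where $\partial\cA=\bigcup_a\partial A_a$. For each $a$, choose $i(a)$ such that the $r/2$-neighborhood of $A_a$ lies in $B^n_{i(a)}$ for every $n$. Define $\pi_n\colon M\to\{1,\dots,p\}\times D^{d-l}$ by
$$\pi_n(x)=(a,t)\quad\text{if } x\in A_a \text{ and } x\in\Phi^n_{i(a)}(\{t\}\times D^l).$$
Let $\eta_n\ge\cA$ be the partition into the fibers of $\pi_n$. By (F1), it is leafwise for $\cF_n$.

\begin{lemma}\label{l.plaques}
The partitions $\eta_n$ have the following properties:
\begin{itemize}
\item[(i)] $\eta_n\vee f_n^{-1}\eta_n=\eta_n\vee f_n^{-1}\cA$ for every $n\in N$;
\item[(ii)] $\bigvee_{j\ge1}f^{-j}\eta$ is the partition into points;
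\item[(iii)] if $x_n\to x\notin\partial\cA$, then $\pi_n(x_n)\to\pi(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $y\in\eta_n(x)$ and $f_n(x),f_n(y)\in A_a$. Join $x$ to $y$ by a path $\gamma$ as in $(*)$. Then $f_n(\gamma)$ lies in a leaf and in $B^n_{i(a)}$, hence in one plaque by (F2). So $\pi_n(f_n(x))=\pi_n(f_n(y))$.

(ii) If $f^j(y)\in\eta(f^j(x))$ for all $j\ge1$, then (F3) and \eqref{eq.expanding} give $\dist(x,y)\le C'\lambda^j$ for all $j\geq 1$, with $C'$ independent of $j$. So $x=y$.

(iii) The point $x$ is interior to some $A_a$, so $x_n\in A_a$ for large $n$. Now use the continuity of the inverse of \eqref{eq.chart}, with $i=i(a)$.
\end{proof}

\section{Computation of partial entropy}\label{s.entropy}

\subsection{Proof of Theorem~\ref{main.identity}}

No integrability is assumed in the next lemma.

\begin{lemma}\label{l.coboundary}
Let $u,v,w$ be real-valued measurable functions with $v,w\ge0$ and $v-w=u-u\circ f$. Then $\int v\,d\mu=\int w\,d\mu$ in $[0,\infty]$.
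\end{lemma}

\begin{proof}
The sets $E_s=\{u>s\}$ and $f^{-1}E_s$ have the same measure. By Tonelli's theorem,
$$\int(v-w)^+d\mu=\int_{\mathbb R}\mu(E_s\setminus f^{-1}E_s)\,ds=\int_{\mathbb R}\mu(f^{-1}E_s\setminus E_s)\,ds=\int(w-v)^+d\mu .$$
Add $\int\min(v,w)\,d\mu$ to both ends.
\end{proof}

Let $\alpha$ be leafwise and let $\xi$ be increasing and subordinate to $\cF$. All the partitions below are leafwise, so their information functions are finite by \eqref{eq.finite}. Put
$$\Delta(\beta,\gamma)=I(\beta\mid\gamma)-I(\gamma\mid\beta),\qquad \omega=\alpha\vee\xi\vee f^{-1}\alpha\vee f^{-1}\xi .$$
For $\beta,\gamma\le\omega$, (H2) gives $I(\omega\mid\gamma)=I(\beta\mid\gamma)+I(\omega\mid\beta\vee\gamma)$. Exchanging $\beta$ with $\gamma$ and subtracting, we get
$$\Delta(\beta,\gamma)=I(\omega\mid\gamma)-I(\omega\mid\beta).$$
Applying this to each of the four terms, we see that
$$\Delta(f^{-1}\alpha,\alpha)-\Delta(f^{-1}\xi,\xi)=\Delta(\xi,\alpha)-\Delta(f^{-1}\xi,f^{-1}\alpha).$$
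By (H1), the right side is $u-u\circ f$ with $u=\Delta(\xi,\alpha)$, and $I(\xi\mid f^{-1}\xi)=0$. Thus
$$I(f^{-1}\alpha\mid\alpha)-\big[\,I(f^{-1}\xi\mid\xi)+I(\alpha\mid f^{-1}\alpha)\,\big]=u-u\circ f,$$
and Lemma~\ref{l.coboundary} yields
$$H_\mu(f^{-1}\alpha\mid\alpha)=H_\mu(f^{-1}\xi\mid\xi)+H_\mu(\alpha\mid f^{-1}\alpha).$$
This proves Theorem~\ref{main.identity}. \qed

\begin{remark}
If $\alpha$ is a second increasing subordinate partition, the last term vanishes. So we have also shown that $h_\mu(f,\cF)$ does not depend on $\xi$.
\end{remark}

\subsection{Limits of conditional entropies}

This subsection involves no dynamics. For Borel maps from $M$ to a compact metric space, write $\psi_n\rightsquigarrow\psi$ if, for $\mu$-almost every $x$, we have $\psi_n(x_n)\to\psi(x)$ whenever $x_n\to x$.

\begin{lemma}\label{l.usc}
Suppose that $\mu_n\to\mu$, $\varphi_n\rightsquigarrow\varphi$ and $\psi_n\rightsquigarrow\psi$, where $\varphi_n,\varphi$ take values in a finite set and $\psi_n,\psi$ in a compact metric space $Z$. Then
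$$\limsup_{n\to\infty}H_{\mu_n}(\varphi_n\mid\psi_n)\le H_\mu(\varphi\mid\psi).$$
\end{lemma}

\begin{proof}
First, if $b_n\rightsquigarrow b$ take values in a finite set, then their distributions converge. Indeed, fix a value $e$ and let $K_j$ be the closure of $\bigcup_{n\ge j}\{b_n=e\}$. Then $\limsup_n\mu_n(b_n=e)\le\mu(K_j)$ for every $j$, and $b=e$ almost everywhere on $\bigcap_jK_j$. So $\limsup_n\mu_n(b_n=e)\le\mu(b=e)$ for every $e$. The total masses are all $1$, so this forces convergence.

Now take finite partitions $\cC_1\le\cC_2\le\cdots$ of $Z$ with diameters tending to zero and $\psi_*\mu$-null boundaries. Let $c_q\colon Z\to\cC_q$ send a point to the element containing it. Then $(\varphi_n,c_q\circ\psi_n)\rightsquigarrow(\varphi,c_q\circ\psi)$, so (H3) and the first step give
$$\limsup_n H_{\mu_n}(\varphi_n\mid\psi_n)\le\lim_nH_{\mu_n}(\varphi_n\mid c_q\circ\psi_n)=H_\mu(\varphi\mid c_q\circ\psi).$$
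Let $q\to\infty$ and use (H4).
\end{proof}

\subsection{Proof of Theorem~\ref{main.usc}}

For $m\ge1$ and $n\in N$, consider the leafwise partition $\eta_n^m=\bigvee_{j=0}^{m-1}f_n^{-j}\eta_n$. We have
$$\eta^m_n\vee f_n^{-1}\eta^m_n=\eta_n\vee f_n^{-1}\eta^m_n=\eta_n^m\vee f_n^{-m}\cA ,$$
the last equality by Lemma~\ref{l.plaques}(i). So, by (H3), Theorem~\ref{main.identity} for $\alpha=\eta_n^m$ reads
\begin{equation}\label{eq.key}
H_{\mu_n}(f_n^{-m}\cA\mid\eta_n^m)=h_{\mu_n}(f_n,\cF_n)+H_{\mu_n}(\eta_n\mid f_n^{-1}\eta_n^m).
\end{equation}

Fix $m$. Let $\varphi_n(x)$ be the element of $\cA$ containing $f_n^m(x)$, and let
$$\psi_n=(\pi_n,\ \pi_n\circ f_n,\ \dots,\ \pi_n\circ f_n^{m-1}).$$
The fibers of these maps form the partitions $f_n^{-m}\cA$ and $\eta^m_n$. The orbit of $\mu$-almost every $x$ avoids $\partial\cA$, and $x_n\to x$ implies $f_n^j(x_n)\to f^j(x)$ for each $j\geq 0$. Hence $\varphi_n\rightsquigarrow\varphi$ and, by Lemma~\ref{l.plaques}(iii), $\psi_n\rightsquigarrow\psi$. Using \eqref{eq.key} for finite $n$, then Lemma~\ref{l.usc}, then \eqref{eq.key} for $n=\infty$, we obtain
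\begin{align*}
\limsup_{n\to\infty}h_{\mu_n}(f_n,\cF_n)&\le\limsup_{n\to\infty}H_{\mu_n}(f_n^{-m}\cA\mid\eta_n^m)\\
&\le H_\mu(f^{-m}\cA\mid\eta^m)=h_\mu(f,\cF)+H_\mu(\eta\mid f^{-1}\eta^m).
\end{align*}
For $m=1$ the last term is at most $\log p$, by \eqref{eq.key} and (H3). By Lemma~\ref{l.plaques}(ii), the partitions $f^{-1}\eta^m$ increase to the partition into points. So (H4) shows that the last term tends to $0$ as $m\to\infty$. This proves Theorem~\ref{main.usc}. \qed

\appendix

\section{Proof of Proposition~\ref{p.boxes}}\label{a.boxes}

By invariance of domain, the interior of $B_i$ is $\Phi_i(\operatorname{int}Q)$. Choose $0<\rho<\rho'<1$ such that the open sets $\Phi_i(\rho\operatorname{int}Q)$ still cover $M$, and $r>0$ such that every ball of radius $r$ lies in one of them. It is enough to show that $\Phi_i(\rho Q)\subset B_i^n$ for large $n$.

For large $n$, the map $g_n=\Phi_i^{-1}\circ\Phi_i^n$ is defined on $\rho'Q$ and satisfies $z-g_n(z)\in(\rho'-\rho)Q$ there. Given $w\in\rho Q$, the map $z\mapsto w+z-g_n(z)$ then sends $\rho'Q$ into itself. By Brouwer's theorem it has a fixed point $z$, and $\Phi_i(w)=\Phi_i^n(z)\in B_i^n$. \qed

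\end{document}
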